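\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,graphicx,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{introtheorem}{Theorem}

\newcommand{\kk}{\Bbbk}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathfrak F}
\newcommand{\U}{\mathfrak U}
\newcommand{\Pf}{\mathcal P}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Mod}{\mathcal M}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\ori}{\mathfrak o}
\newcommand{\T}{\mathsf T}
\newcommand{\gr}{\mathsf{gr}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\GC}{\mathrm{GC}}
\newcommand{\ash}{\text{\raisebox{\depth}{\textexclamdown}}}
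\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Har}{Har}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator*{\hocolim}{hocolim}

\title[Formality of prefactorization algebras]{Formality of locally constant prefactorization algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18M70, 18N70, 17B55, 81T45}

\begin{document}

\begin{abstract}
We determine all obstructions to the formality of a locally constant prefactorization algebra on a smooth manifold of dimension $m\geqslant2$, in characteristic zero. They lie in the cohomology of the manifold with coefficients in a Poisson deformation complex, whose differential is corrected by the Euler class. The same complex classifies the algebras with given cohomology. On $\R^m$, the linking bracket of Emprin and Takeda exists without their vanishing hypothesis, and it is one component of one obstruction class. We describe the other components and show that each of them occurs. As applications, we prove that the factorization envelope of an $L_\infty$-algebra is formal exactly when the algebra is homotopy abelian, and we confirm a conjecture of Emprin and Takeda on the Heisenberg nilmanifold.
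\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent A prefactorization algebra $\F$ on a manifold $M$ attaches a cochain complex to each open disk, and a multiplication to each inclusion of disjoint disks into a larger one \cite{CG17}. It is \emph{locally constant} if the inclusion of one disk into another always induces a quasi-isomorphism, as happens for the observables of a topological field theory. It is \emph{formal} if a zigzag of quasi-isomorphisms joins it to its cohomology. Homotopy transfer equips the cohomology with operations indexed by trees of disks, and the number of vertices of a tree is its \emph{weight}. The operations of weight $r$ give an obstruction class $\vartheta_r$ to formality, defined once $\vartheta_2,\ldots,\vartheta_{r-1}$ vanish \cite{Emp24,Emp25}. These classes live in the cohomology of a very large complex, and the problem is to identify them.

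\medskip

\noindent For $M=\R^2$, Bruinsma, Schenkel and Vicedo extracted a Poisson bracket from $\vartheta_2$ \cite{BSV24}. Emprin and Takeda extended this to $\R^m$ \cite[Proposition~3.12 and Theorem~3.13]{ET26}. Assuming $\vartheta_2=\cdots=\vartheta_{m-1}=0$, they link one disk around another to obtain a Poisson bracket $L^{(m)}$ of degree $1-m$ that depends only on $\vartheta_m$. Thus $L^{(m)}\neq0$ implies non-formality. They show that the converse fails, and ask what a locally constant algebra contains beyond its product and this bracket.

\medskip

\noindent We answer this question in all weights and on all manifolds. Let $H$ be a graded commutative algebra. The deformation complex $\p$ of $H$ as a shifted Poisson algebra with zero bracket is built from spaces $C^{k,j}_t$ of operations of degree $-t$ with $k+j$ inputs, where $k\geqslant1$, $j\geqslant0$ and $t\geqslant1$. Its differential $\partial_\mu$ raises $j$, and we write $\Har^{k,j}_t$ for the cohomology. For $k=1$ this is Harrison cohomology, and for $j=0$ it is the space of multiderivations with $k$ inputs. When $m$ is even there is a second operator $\delta\colon C^{k,j}_t\to C^{k-1,j+1}_t$; when $m$ is odd we put $\delta=0$. Let $\ori$ be the orientation system of $M$ and let $e$ be a form representing its Euler class.

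\begin{introtheorem}[Theorem~\ref{thm:main}]
Let $M$ be a connected smooth manifold of dimension $m\geqslant2$, and let $\Hc$ be a local system of graded commutative algebras on $M$, over a field of characteristic zero.
\begin{enumerate}
\item Locally constant prefactorization algebras with cohomology identified with $\Hc$ are classified by the gauge classes of Maurer--Cartan elements in
\[
\p_M=\bigl(\Omega^\bullet(M;\p),\ d+\partial_\mu+e\,\delta\bigr).
\]
\item The group containing $\vartheta_r$ is the weight-$r$ part of $H^1(\p_M)$, and $\vartheta_r$ is the class of the leading term of the Maurer--Cartan element. The algebra is formal if and only if all these classes vanish.
\item If the Euler class vanishes, this group is the sum of hypercohomology groups
\[
\bigoplus_{k\geqslant1}\mathbb H^{\,r-(k-1)m}\bigl(M;\,C^{k,\bullet}_{r-1}(\Hc)\otimes\ori^{\otimes(k-1)}\bigr).
\]
\end{enumerate}
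\end{introtheorem}

\noindent The hypothesis in (3) holds unless $M$ is closed and even-dimensional with nonzero Euler characteristic. On Euclidean space we obtain the following strengthening of the theorem of Emprin and Takeda.

\begin{introtheorem}[Proposition~\ref{prop:linking} and Corollary~\ref{cor:euclid}]
Let $\F$ be any locally constant prefactorization algebra on $\R^m$, $m\geqslant2$, with cohomology $H$.
\begin{enumerate}
\item The formula for $L^{(m)}$ always defines a Poisson bracket, and it vanishes if $\F$ is formal.
\item The class $\vartheta_r$ has components $\vartheta_r^k\in\Har^{k,\,r-(k-1)m}_{r-1}$ for $1\leqslant k\leqslant r/m+1$. For $r<m$ it is a Harrison class, and $\vartheta_m$ is the pair formed by a Harrison class and $\pm L^{(m)}$.
\item If $H$ is free graded commutative, obstructions occur only in weights divisible by $m$, and $\vartheta_m=\pm L^{(m)}$. In this case $\F$ is formal if and only if its underlying $L_\infty$-algebra is homotopy abelian.
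\end{enumerate}
\end{introtheorem}

\noindent Proposition~\ref{prop:sharp} shows that nothing in this description is redundant. Every type of component occurs as a first obstruction, and the Euler term cannot be removed. In particular, there are non-formal algebras on $\R^m$ whose commutative Massey products and Lie brackets of all arities vanish.

\bigskip

\paragraph{\bf Factorization envelopes}
Emprin and Takeda prove that the envelope of an $L_\infty$-algebra $\g$ on $\R^m$ is not formal when $H^\bullet(\g)$ has a nonzero Lie bracket. They leave the remaining case open, and conjecture that a Massey product of the Heisenberg nilmanifold is visible in weight $2m$ \cite[Remarks~4.11 and~4.13]{ET26}. We settle both points.

\begin{introtheorem}[Theorem~\ref{thm:envelope} and Corollary~\ref{cor:heisenberg}]
Let $m\geqslant2$ and let $\g$ be a real or complex $L_\infty$-algebra.
\begin{enumerate}
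\item The envelope of $\g$ on an $m$-manifold is formal if and only if $\g$ is homotopy abelian. If $\ell_k$ is the first nonzero bracket of the minimal model of $\g$, the first nonzero obstruction on $\R^m$ has weight $(k-1)m$.
\item The envelope on $\R^m$ determines $\g$ up to quasi-isomorphism.
\item For the Heisenberg nilmanifold $N$, the envelopes of $\mathfrak{sl}_2\otimes\Omega^\bullet(N)$ and $\mathfrak{sl}_2\otimes H^\bullet(N)$ on $\R^m$ agree through weight $2m-1$ and differ in weight $2m$.
\end{enumerate}
\end{introtheorem}

\medskip

\paragraph{\bf Earlier work}
It is well known that locally constant prefactorization algebras on $\R^m$ are equivalent to shifted Poisson algebras, by a theorem of Lurie \cite{Lur17} and the formality of the little disks operad; the bracket of \cite{BSV24} is discussed there in this light. The decomposition of $\p$ according to $k$ goes back to Tamarkin, see \cite{Hin03}, and its relation to polyvector fields is studied in \cite{Mel16}. Khoroshkin and Willwacher computed the real homotopy type of the action of $SO(m)$ on the little disks operad \cite{KW}. The Euler term comes from their work, and it appears in the fiberwise model used in \cite{CILW}. Proposition~\ref{prop:fiberwise} is a rational and unoriented version of their result over a base of dimension $m$, which we deduce from \cite{FW}. What we add is the comparison with the classes $\vartheta_r$, weight by weight and on any manifold, together with the consequences stated above.

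\section{Obstruction sequences and moduli spaces}

\noindent This section recalls the obstruction classes and expresses them through moduli spaces of algebras, so that they can be carried along equivalences of $\infty$-operads.

\medskip

\noindent We work over a field $\kk$ of characteristic zero, with cohomological gradings. Write $\Omega_n$ for the polynomial forms on the $n$-simplex, and $\MC_\bullet(\mathfrak l)=\MC(\mathfrak l\otimes\Omega_\bullet)$ for a nilpotent dg Lie algebra $\mathfrak l$. This is a Kan complex whose components are the gauge classes, and surjections induce fibrations \cite{Hin97}. If $\mathfrak l$ is abelian, then $\pi_i\MC_\bullet(\mathfrak l)=H^{1-i}(\mathfrak l)$. We use dg operads and their algebras as models for the corresponding $\infty$-categorical objects \cite{CH20,Hin15}.

\subsection{Obstruction classes}
A dg Lie algebra is \emph{graded by level} if it is a product of subcomplexes $\mathfrak l=\prod_{t\geqslant1}\mathfrak l_t$ with $[\mathfrak l_s,\mathfrak l_t]\subset\mathfrak l_{s+t}$. Let $\mathfrak l_{<r}$ be its quotient by the levels $t\geqslant r$. Suppose that a Maurer--Cartan element $\alpha$ is gauge equivalent to an element $\alpha'$ supported in levels at least $r-1$. Then $\alpha'_{r-1}$ is closed, and we put
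\[
\vartheta_r(\alpha)=[\alpha'_{r-1}]\in H^1(\mathfrak l_{r-1}).
\]
We call $H^1(\mathfrak l_{r-1})$ the \emph{weight-$r$ part} of $H^1(\mathfrak l)$.

\begin{lemma}[cf.~\cite{Emp25}]\label{lem:classes}
The class $\vartheta_r(\alpha)$ depends only on the gauge class of $\alpha$ in $\mathfrak l_{<r}$, and it vanishes if and only if this gauge class is trivial. The element $\alpha$ is gauge trivial if and only if all the $\vartheta_r(\alpha)$ vanish.
\end{lemma}

\begin{proof}
Let $\alpha'$ and $\alpha''$ be supported in levels at least $r-1$, and suppose that in $\mathfrak l_{<r}$
\[
\alpha''=\exp(\ad\xi)\,\alpha'-\frac{\exp(\ad\xi)-1}{\ad\xi}\,\partial\xi .
\]
The operator applied to $\partial\xi$ is invertible, so $\partial\xi$ vanishes in levels below $r-1$. Hence $\alpha''_{r-1}=\alpha'_{r-1}-\partial\xi_{r-1}$. Conversely, an exact $\alpha'_{r-1}$ is removed by a gauge transformation of level $r-1$. If all classes vanish, the product of these transformations converges.
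\end{proof}

\noindent Let $\Pf_M$ be the prefactorization operad. Its colors are the open subsets of $M$ diffeomorphic to $\R^m$, and it has one operation $(D_1,\ldots,D_n)\to D$ whenever the $D_i$ are disjoint and contained in $D$, including for $n=0$. For a $\Pf_M$-algebra $(\Hc,\mu)$ in graded vector spaces, put
\[
\n=\prod_{t\geqslant1}\n_t,\qquad \n_t=\Hom\bigl(B\Pf_M,\End^{-t}_{\Hc}\bigr),
\]
with the convolution bracket and the differential twisted by $\mu$. Here $B$ is the bar construction, and a cochain of level $t$ on trees of weight $w$ has degree $w-t$. In degrees at least zero, $\n$ is the part of positive level of the complex $\g^\mu_{\Hc}$ of \cite[Section~2]{ET26}. A minimal model $\beta$ with $\beta^{(1)}=\mu$ gives the Maurer--Cartan element $\beta-\mu$, with $\beta^{(r)}$ in level $r-1$. So $H^1(\n_{r-1})$ is the weight-$r$ part of $H^1(\g^\mu_\Hc)$, and $\vartheta_r(\beta-\mu)$ is the class $\vartheta_r$ of \cite{ET26}.

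\medskip

\noindent A \emph{marking} of a prefactorization algebra is an isomorphism of its cohomology with $\Hc$. Two marked algebras are \emph{equivalent} if they are joined by a zigzag of quasi-isomorphisms respecting the markings. They \emph{agree through weight $r$} if their minimal models are gauge equivalent in $\n_{<r}$. Unmarked algebras agree through weight $r$ if they do so for some markings.

\subsection{Moduli spaces}
Let $\gr$ be the category of graded vector spaces and maps of degree zero. A \emph{thickening} is a symmetric monoidal category $\T$, enriched in graded vector spaces, whose morphisms lie in a bounded range of nonpositive degrees and whose degree-zero part is $\gr$. We regard it as a symmetric monoidal $\infty$-category with mapping spaces $Z^0(\T(X,Y)\otimes\Omega_\bullet)$. Its homotopy category is $\gr$.

\medskip

\noindent The main example is $\T_r$, whose morphism spaces are $\Hom^{\leqslant0}/\Hom^{\leqslant-r}$. Every complex is homotopy equivalent to its cohomology, so $\lim_r\T_r$ is the derived $\infty$-category $\Ch$ of $\kk$, and the functor $\Ch\to\gr$ is cohomology.

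\medskip

\noindent For an $\infty$-operad $\mathcal O$ and an $\mathcal O$-algebra $(H,\mu)$ in $\gr$, define
\[
\Mod(\mathcal O,H;\T)=\operatorname{fib}_H\bigl(\Map(\mathcal O,\T)\to\Map(\mathcal O,\gr)\bigr).
\]
This space is pointed by the inclusion $\gr\subset\T$, and it depends on $\mathcal O$ only through its dg operad of chains. To compute it we use a standard description of Borel constructions, cf.~\cite{Ber20}.

\begin{lemma}\label{lem:borel}
Let $0\to\mathfrak b\to\mathfrak c\to\mathfrak a\to0$ be an extension of nilpotent dg Lie algebras, split as graded Lie algebras. Assume that $\mathfrak a$ has zero differential and lies in negative degrees. Then $\MC_\bullet(\mathfrak c)\to\MC_\bullet(\mathfrak a)$ is the Borel construction for the gauge action of $K=\exp Z^0(\mathfrak a\otimes\Omega_\bullet)$ on $\MC_\bullet(\mathfrak b)$.
\end{lemma}

\begin{proof}
The simplicial group $\widetilde K=\exp(\mathfrak a\otimes\Omega_\bullet)^0$ is contractible, since each $\Omega^i_\bullet$ is. It acts on $\MC_\bullet(\mathfrak c)$ through the splitting. The inclusion $\mathfrak a\to\mathfrak a\otimes\Omega_n$ induces a bijection on gauge classes and $\mathfrak a^1=0$, so $\widetilde K_n$ acts transitively on $\MC_n(\mathfrak a)$. The stabilizer of zero is $K_n$. Therefore $\MC_\bullet(\mathfrak c)=\widetilde K\times_K\MC_\bullet(\mathfrak b)$.
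\end{proof}

\noindent Suppose that the chains on $\mathcal O$ have a cofibrant model which is the cobar construction of a cooperad $\mathcal K$, with $\overline{\mathcal K}$ in negative degrees. Let $\mathcal E$ be the endomorphism operad of $H$ in $\T$, and let $\mathfrak c=\Hom(\mathcal K,\mathcal E^{<0})$ be the convolution algebra twisted by $\mu$. It is nilpotent.

\begin{proposition}\label{prop:moduli}
There is an equivalence $\Mod(\mathcal O,H;\T)\simeq\MC_\bullet(\mathfrak c)$, natural in $\T$. It is equivariant for simplicial groups that act on $H$ by automorphisms and on $\mathcal K$ by $\Omega_\bullet$-linear automorphisms, preserving $\mu$.
\end{proposition}

\begin{proof}
Consider the map sending an algebra in $\T$ to its underlying family of objects. Its fiber over $H$ is the space of color-preserving operad maps from the cobar construction of $\mathcal K$ to $\mathcal E$, and automorphisms of the family $H$ act on it by conjugation. The $n$-simplices of this fiber are the twisting morphisms $\mathcal K\to\mathcal E\otimes\Omega_n$. Those lying over $\mu$ form $\MC_\bullet(\mathfrak b)$, where $\mathfrak b\subset\mathfrak c$ is the ideal of maps vanishing on the coaugmentation. Here we may move $\Omega_n$ outside the $\Hom$: this does not change the homotopy groups in the abelian case, and the general case follows by induction on the level.

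The quotient $\mathfrak c/\mathfrak b$ is $\mathfrak a=\prod_c\T^{<0}(H_c,H_c)$. The automorphisms of the family $H$ in $\T$ that lie over the identity of $\gr$ form the group $1+Z^0(\mathfrak a\otimes\Omega_\bullet)$. Hence $\Mod(\mathcal O,H;\T)$ is the Borel construction of this group acting on $\MC_\bullet(\mathfrak b)$ by conjugation. This is $\MC_\bullet(\mathfrak c)$ by Lemma~\ref{lem:borel}. Each step has the stated naturality.
\end{proof}

\section{Locally constant prefactorization algebras}

\noindent Let $M$ be a connected smooth manifold of dimension $m\geqslant2$. We define the Poisson complex, prove the classification theorem, and then compare it with the linking bracket. Write $E_V$ for the little disks operad of a Euclidean space $V$, put $E_m=E_{\R^m}$, and use the superscript $\mathrm{nu}$ for the operad without its arity-zero part. We need three results on the $\infty$-operad $E_M$ of little disks in $M$. The first and third hold for algebras in any symmetric monoidal $\infty$-category.

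\begin{enumerate}[label=(L\arabic*)]
\item Restriction along $\Pf_M\to E_M$ identifies $E_M$-algebras with locally constant $\Pf_M$-algebras \cite[Theorem~5.4.5.9]{Lur17}; see \cite[Proposition~4.3]{CS25} for smooth disks.
\item $E_M$ is the colimit of the family $x\mapsto E_{T_xM}$ over the homotopy type of $M$ \cite[Proposition~2.2]{HKK22}, \cite[Proposition~1.3]{Ara24}.
\item Restriction to $E_m^{\mathrm{nu}}$ identifies $E_m$-algebras with the nonunital algebras that have a unit in the homotopy category, and the morphisms that preserve it there \cite[Theorem~5.4.4.5]{Lur17}.
\end{enumerate}

\noindent Applied to $\gr$, the first two show that the cohomology of a locally constant prefactorization algebra is a local system of unital graded commutative algebras.

\subsection{The Poisson complex}
Let $P_m=H_\bullet(E_m^{\mathrm{nu}})$ be the operad of Poisson algebras with a bracket of degree $1-m$. It is Koszul, and its dual cooperad satisfies
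\[
P_m^{\ash}\circ H=\bigoplus_{k\geqslant1}\Sym^k\bigl(\Lie^c(H[1])[m-1]\bigr)[-m],
\]
see \cite[Section~13.3]{LV12}. The part $P_m^{\ash}(k+j)_k$ with $k$ symmetric factors and $k+j$ inputs lies in degree $-(k-1)m-j$, and its elements involve $k-1$ brackets. For a unital graded commutative algebra $(H,\mu)$, put
\[
C^{k,j}_t=\Hom_{\mathbb S_{k+j}}\bigl(P_m^{\ash}(k+j)_k,\ \End_H^{-t}(k+j)\bigr),\qquad
\p_t=\bigoplus_{k,j}C^{k,j}_t,\qquad \p=\prod_{t\geqslant1}\p_t .
\]
The summand $C^{k,j}_t$ has degree $(k-1)m+j-t$. With the convolution bracket and the differential $\partial_\mu\colon C_t^{k,j}\to C_t^{k,j+1}$, the space $\p$ is a dg Lie algebra graded by level. We write $\Har^{k,j}_t$ for the cohomology of $C^{k,\bullet}_t$ in position $j$.

\medskip

\noindent A Maurer--Cartan element $\alpha$ is the same as a minimal homotopy $P_m$-structure $\mu+\alpha$ on $H$. Its component $\alpha^{k,j}$ has weight $(k-1)m+j$. Restricting cochains to the subcooperads $k=1$ and $j=0$ gives two morphisms of dg Lie algebras. The first sends $\alpha$ to the \emph{underlying $C_\infty$-structure} $\mu+\alpha^{1,\bullet}$. The second sends it to the \emph{underlying $L_\infty$-structure} $\alpha^{\bullet,0}$ on $H[m-1]$, and sends gauge transformations to $L_\infty$-isomorphisms with linear term the identity. In particular, the bracket $\alpha^{2,0}$ is gauge invariant.

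\begin{lemma}\label{lem:harrison}
The complex $C^{1,\bullet}$ is the Harrison complex, and $\Har^{k,0}$ is the space of graded symmetric multiderivations of $H[m]$ with $k$ inputs. Cochains that vanish whenever an input equals $1$ form a subcomplex. If $H$ is free graded commutative, then $\Har^{k,j}=0$ for $j>0$.
\end{lemma}

\begin{proof}
Let $K=H\otimes\Lie^c(H[1])[-1]$ be the Harrison chain complex. The differential $\partial_\mu$ either multiplies two adjacent letters of one word, or removes a letter from one word and multiplies the output by it. Thus
\[
C^{k,\bullet}=\Hom_H\bigl(\Sym_H^k(K[m]),H[m]\bigr),
\]
as in \cite{Hin03}. The first claims follow because $H_0(K)$ is the module of K\"ahler differentials and the words containing $1$ span a subcomplex of $K$. In characteristic zero, $K$ is the cotangent complex of $H$ \cite[Section~4.2]{Lod98}. For $H=\Sym(W)$ it is therefore a free resolution of the free module $H\otimes W$, hence homotopy equivalent to it. The functor $\Sym^k_H$ preserves homotopy equivalences.
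\end{proof}

\noindent For even $m$, let $\delta$ be the derivation of $P_m$ that sends the product to the bracket and the bracket to zero. It has degree $1-m$ and squares to zero. Its transpose is the derivation of $H^\bullet(E_m(n))$ sending each Arnold generator $\omega_{ij}$ to $1$, so it respects the Hopf structure. Since $\delta$ preserves the space of generators, it acts on $P_m^{\ash}$, and the Koszul resolution is equivariant. We obtain a derivation $\delta\colon C_t^{k,j}\to C_t^{k-1,j+1}$ of $\p$. It anticommutes with $\partial_\mu$, because the bracket of $(H,\mu)$ is zero. For odd $m$ we put $\delta=0$.

\medskip

\noindent Now triangulate $M$, and let $\Omega^\bullet(M;-)$ denote piecewise polynomial forms with local coefficients. Choose $e\in\Omega^m(M;\ori)$ representing the rational Euler class, with $e=0$ if this class vanishes. For a local system $\Hc$ of algebras, let $\p_t$ also denote the local system $\bigoplus_{k,j}C^{k,j}_t(\Hc)\otimes\ori^{\otimes(k-1)}$. We define
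\[
\p_M=\prod_{t\geqslant1}\p_{M,t},\qquad
\p_{M,t}=\bigl(\Omega^\bullet(M;\p_t),\ d+\partial_\mu+e\,\delta\bigr).
\]
This is again a dg Lie algebra graded by level.

\subsection{The fiberwise little disks operad}
Let $G$ be the simplicial group $\{\pm1\}\ltimes Z^{m-1}(\Omega_\bullet)$ if $m$ is even, and $\{\pm1\}$ if $m$ is odd. It acts on $P_m$: the element $-1$ changes the sign of the bracket, and a closed form $\eta$ acts by $1+\eta\,\delta$. The pair $(\ori,e)$ defines a map $M\to BG$.

\begin{proposition}\label{prop:fiberwise}
For a suitable sign convention for the Euler class, the family of dg operads $x\mapsto C_\bullet(E^{\mathrm{nu}}_{T_xM})$ over $M$ is equivalent to the family associated with $P_m$ by this map.
\end{proposition}

\begin{proof}
It suffices to work over $\Q$. Rational cochains define a functor from operads in spaces to dg Hopf cooperads, whose dual models rational chains. The image of $E_m^{\mathrm{nu}}$ is equivalent to $P_m^\vee$ \cite{Fre17,FW20}. Let $X$ be the classifying space of the homotopy automorphisms of this Hopf cooperad. The actions of $O(m)$ and $G$ give maps
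\[
f\colon BO(m)\longrightarrow X,\qquad g\colon BG\longrightarrow X .
\]
We show that $f$ lifts along $g$ over the $m$-skeleton.

\smallskip
\noindent\emph{Homotopy groups.}
By the main theorem of \cite{FW},
\[
\pi_1X=\Q^\times\ltimes U,\qquad \pi_pX=H^{1-p}(\GC^2_m)\quad(p\geqslant2).
\]
Here $\GC_m^2$ is Kontsevich's graph complex, $U=\exp H^0(\GC^2_m)$ is prounipotent, and $\lambda\in\Q^\times$ acts in loop order $b$ by $\lambda^b$. A graph with $v$ vertices and loop order $b$ has degree $v-1-(m-1)b$. By \cite[Proposition~3.4]{Wil15}, the cohomology is the sum of the classes of the polygons with $v\equiv2m+1\pmod4$ vertices and of the cohomology of graphs that are at least trivalent. The latter have $b\geqslant2$ and $v\leqslant2b-2$. For $m\geqslant3$ their degree is thus at most $-(m-3)b-3\leqslant-m$, and they do not contribute to $\pi_pX$ for $p\leqslant m$. The polygon with $v$ vertices contributes to $\pi_{m+1-v}X$.

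Consequently, $-1\in\Q^\times$ acts by $-1$ on $\pi_pX$ for $2\leqslant p<m$. Moreover, $\pi_mX$ is zero for odd $m$ and is $\Q$ for even $m$. The last statement also holds for $m=2$, by Fresse's computation \cite{Fre17}; see the introduction of \cite{FW}. The map $\pi_mBG\to\pi_mX$ is injective, because the family over $S^m$ attached to a nonzero element has nonzero transgression in arity two. Hence it is an isomorphism.

\smallskip
\noindent\emph{The fundamental group.}
Let $a,a'\in\pi_1X$ be the images of the generators of $\pi_1BO(m)$ and $\pi_1BG$. Both are involutions that act nontrivially on cohomology. Since $U$ is torsion free, both lie over $-1\in\Q^\times$. Any two such involutions are conjugate: if $u\in U$ is the unique square root of $a'a$, then $aua=u^{-1}$ and $uau^{-1}=a'$. So $f$ and $g$ lift to the covering space $X'$ of $X$ with fundamental group $\{\pm1\}\subset\Q^\times$, and both lifts are isomorphisms on $\pi_1$.

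\smallskip
\noindent\emph{Lifting.}
The homotopy fiber $F$ of $BG\to X'$ is connected, and it is simple because $\pi_1F\to\pi_1BG$ is trivial. We have $\pi_{p-1}F=\pi_pX$ for $2\leqslant p<m$, and $\pi_{m-1}F=0$. The obstructions to lifting $f$ over the $m$-skeleton therefore lie in groups $H^p(BO(m);\pi_pX)$ with $p<m$, whose coefficients are sums of sign representations. These groups vanish, since the anti-invariant classes in $H^\bullet(BSO(m);\Q)$ are multiples of the Euler class, which has degree $m$.

As $M$ has dimension $m$, the map $M\to BO(m)\to X$ lifts to $BG$. The lift is determined by a sign local system and, for even $m$, a class of degree $m$ with coefficients in it. In arity two, our family consists of the chains on the sphere bundle of $M$. Its top homology identifies the local system with $\ori$, and its transgression identifies the class with the Euler class, up to sign. Forgetting the Hopf structure and dualizing finishes the proof.
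\end{proof}

\subsection{The classification theorem}
We fix an equivalence as in Proposition~\ref{prop:fiberwise}; the bijections below depend on this choice.

\begin{theorem}\label{thm:main}
Let $\Hc$ be a local system of unital graded commutative algebras on $M$.
\begin{enumerate}
\item There is a bijection $\F\mapsto\alpha_\F$ from equivalence classes of locally constant prefactorization algebras marked by $\Hc$ to gauge classes in $\MC(\p_M)$. Two marked algebras agree through weight $r$ if and only if their images are gauge equivalent in $(\p_M)_{<r}$.
\item For every $r\geqslant2$ there is a linear isomorphism $H^1(\n_{r-1})\cong H^1(\p_{M,r-1})$ taking $\vartheta_r(\F)$ to $\vartheta_r(\alpha_\F)$. The algebra $\F$ is formal if and only if $\alpha_\F$ is gauge trivial, if and only if all these classes vanish.
\item If $e=0$, then
\[
H^1(\n_{r-1})\cong\bigoplus_{k\geqslant1}\mathbb H^{\,r-(k-1)m}\bigl(M;\,C^{k,\bullet}_{r-1}(\Hc)\otimes\ori^{\otimes(k-1)}\bigr).
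\]
\end{enumerate}
\end{theorem}

\begin{proof}
For a thickening $\T$, let $\n(\T)$, $\p(\T)$ and $\p_M(\T)$ be the nilpotent dg Lie algebras obtained by replacing the linear maps of negative degree by the morphisms of negative degree in $\T$. We construct an equivalence
\begin{equation}\label{eq:comparison}
\MC_\bullet\bigl(\n(\T)\bigr)\simeq\MC_\bullet\bigl(\p_M(\T)\bigr)
\end{equation}
that is natural in $\T$. Naturality for $\gr\subset\T$ shows that it preserves the base points.

\smallskip
\noindent\emph{Localization.}
By Proposition~\ref{prop:moduli}, the left side is $\Mod(\Pf_M,\Hc;\T)$. Whether a morphism of $\T$ is invertible, and whether an algebra has a unit as in (L3), can be read off in the homotopy category $\gr$. Applying (L1), (L2) and (L3) to both $\T$ and $\gr$, we identify this space with the space of sections over $M$ of the family
\[
x\longmapsto\Mod\bigl(E^{\mathrm{nu}}_{T_xM},\Hc_x;\T\bigr).
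\]

\smallskip
\noindent\emph{The space of sections.}
Let $H$ be a stalk of $\Hc$, and $\Aut(H)$ its group of algebra automorphisms. Apply Proposition~\ref{prop:fiberwise}, and then Proposition~\ref{prop:moduli} with $\mathcal K=P_m^{\ash}$. They show that the family is associated with the action of $\Aut(H)\times G$ on $\MC_\bullet(\p(\T))$, through the classifying map of $(\Hc,\ori,e)$.

For even $m$, apply Lemma~\ref{lem:borel} to $\kk\delta\ltimes\p(\T)\to\kk\delta$. It identifies the Borel construction of $Z^{m-1}(\Omega_\bullet)$ with the fibration
\[
\MC_\bullet\bigl(\kk\delta\ltimes\p(\T)\bigr)\longrightarrow\MC_\bullet(\kk\delta)=Z^m(\Omega_\bullet),
\]
equivariantly for the discrete group $\Aut(H)\times\{\pm1\}$. So the simplices of our family over a simplex $\sigma$ of $M$ are the Maurer--Cartan elements of $\Omega^\bullet(\sigma;\p(\T))$ for the differential $d+\partial_\mu+e|_\sigma\,\delta$. For odd $m$ the same description holds directly, with $\delta=0$.

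The $n$-simplices of the space of sections are thus the Maurer--Cartan forms on $M\times\Delta^n$. Multiplication of forms gives a map from $\MC_\bullet(\p_M(\T))$ to this space. It is an equivalence for abelian $\p(\T)$, and hence in general by induction on the level; compare \cite{Ber15}. This proves \eqref{eq:comparison}.

\smallskip
\noindent\emph{Proof of (1).}
For $\T=\T_r$, the equivalence reads $\MC_\bullet(\n_{<r})\simeq\MC_\bullet((\p_M)_{<r})$. Both sides are towers of fibrations. The limit on the left is $\Mod(\Pf_M,\Hc;\Ch)$, whose components are the equivalence classes of marked algebras, each represented by its minimal model. The components of the limit on the right are the gauge classes in $\MC(\p_M)$.

\smallskip
\noindent\emph{Proof of (2).}
Let $\mathsf S\subset\T_r$ be the thickening with morphism spaces $\Hom^0\oplus\Hom^{1-r}$. Then $\n(\mathsf S)=\n_{r-1}$ and $\p_M(\mathsf S)=\p_{M,r-1}$ are abelian, and \eqref{eq:comparison} gives a bijection between their first cohomology groups. It is linear by naturality, because addition and scalar multiplication are induced by functors $\mathsf S\times_{\gr}\mathsf S\to\mathsf S$ and $\mathsf S\to\mathsf S$. By Lemma~\ref{lem:classes}, on either side $\vartheta_r$ is the unique class in this group that maps to the given gauge class modulo level $r$. Naturality for $\mathsf S\subset\T_r$ therefore matches the two obstruction classes.

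If $\F$ is formal, we may compose the zigzag with an automorphism of $\Hc$ so that it respects the markings. Hence $\F$ is formal exactly when it represents the base point. We conclude by (1) and Lemma~\ref{lem:classes}.

\smallskip
\noindent\emph{Proof of (3).}
If $e=0$, the differential of $\p_{M,r-1}$ preserves $k$. A $p$-form with values in $C^{k,j}_{r-1}$ has degree one exactly when $p+j=r-(k-1)m$.
\end{proof}

\subsection{Euclidean space and the linking bracket}
For $M=\R^m$ the base is contractible. We may then replace $\p_M$ by $\p$, and use any formality equivalence of $E_m$. We choose one that extends to arity zero and induces the identity on homology \cite{Fre17,FW20}. By construction, $\mu+\alpha_\F$ is a minimal model of the Poisson algebra that (L1) and this equivalence associate with $\F$. In particular, $\alpha_\F^{2,0}$ is the action of the generator of $H_{m-1}(E_m(2))$, that is, the Browder bracket.

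\medskip

\noindent We recall the definition of $L^{(m)}$ from \cite[Section~3.4]{ET26}. Fix concentric disks $\widetilde D\subset D$, and let $\mathscr D$ be the poset of disks in the shell $D\setminus\overline{\widetilde D}$. Its nerve is equivalent to the shell, and a cross-polytope of disks gives a cycle $z$ generating $H_{m-1}(N\mathscr D)$. A chain $U_0\subsetneq\cdots\subsetneq U_p$ in $\mathscr D$ determines a tree $T(U_0,\ldots,U_p)$, with binary root $(U_p,\widetilde D)\to D$ and a unary branch recording the inclusions.

Every locally constant $\F$ has a minimal model $\widetilde\beta$ on the constant family $H$ in which the unary corollas act by the identity, and all other trees with unary root act by zero \cite[Lemma~3.3 and Proposition~3.5]{ET26}. The operation $L^{(m)}$ is the value of $\widetilde\beta^{(m)}$ on the combination of trees determined by $z$. This formula makes sense without any assumption on the lower weights.

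\begin{proposition}\label{prop:linking}
For every locally constant prefactorization algebra $\F$ on $\R^m$ we have $L^{(m)}=\pm\alpha_\F^{2,0}$, with a sign depending only on $m$. Hence $L^{(m)}$ is a Poisson bracket of degree $1-m$, it is independent of all choices, and it vanishes if $\F$ is formal.
\end{proposition}

\begin{proof}
For a locally constant algebra $A$ in $\Ch$, the structure maps give
\[
\Theta\colon\hocolim_{U\in\mathscr D}A(U)\otimes A(\widetilde D)\to A(D),\qquad
\Xi\colon\hocolim_{U\in\mathscr D}A(U)\xrightarrow{\ \sim\ }C_\bullet(N\mathscr D)\otimes A(\R^m).
\]
Taking cohomology and evaluating $\Theta\circ(\Xi^{-1}\otimes1)$ on $[z]$, we obtain a map $H\otimes H\to H$ that is invariant under equivalences of $A$. We compute it in two ways.

If $A$ is the restriction of an $E_m$-algebra, this map is the action of the image of $[z]$ under $N\mathscr D\to E_m(2)$, $U\mapsto(U,\widetilde D)$. The latter is the composite of the equivalences $N\mathscr D\simeq D\setminus\overline{\widetilde D}\simeq E_m(2)$. So we obtain the Browder bracket, up to sign.

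If $A$ is an algebra over the bar-cobar resolution of $\Pf_{\R^m}$, the homotopy colimit is the sum of the complexes $A(U_0)[p]$ over all chains $U_0\subsetneq\cdots\subsetneq U_p$. Its differential and the map $\Xi$ are given by the operations on unary trees. The map $\Theta$ is given, up to sign, by the operations on the trees $T(U_0,\ldots,U_p)$. For $A=(H,\widetilde\beta)$, the homotopy colimit is therefore $C_\bullet(N\mathscr D)\otimes H$ and $\Xi$ is the identity. So we obtain $\pm L^{(m)}$.
\end{proof}

\begin{corollary}\label{cor:euclid}
Let $\F$ be a locally constant prefactorization algebra on $\R^m$, with cohomology $H$.
\begin{enumerate}
\item The class $\vartheta_r$ is a tuple of classes $\vartheta^k_r\in\Har^{k,\,r-(k-1)m}_{r-1}$, for $1\leqslant k\leqslant r/m+1$. The algebra is formal if and only if they all vanish.
\item The component $\vartheta^1_r$ is the weight-$r$ obstruction class of the underlying $C_\infty$-algebra. We have $\vartheta_r=\vartheta_r^1$ for $r<m$, and $\vartheta_m=(\vartheta^1_m,\pm L^{(m)})$.
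\item Suppose that $H$ is free graded commutative. Then $\F$ is formal if and only if $\alpha_\F^{k,0}=0$ for all $k$, that is, if and only if the underlying $L_\infty$-algebra is homotopy abelian. Otherwise, let $k$ be the least index with $\alpha_\F^{k,0}\neq0$. The first nonzero obstruction is then $\vartheta_{(k-1)m}=\alpha_\F^{k,0}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is Theorem~\ref{thm:main}. Part (2) follows because restriction to $k=1$ is a morphism of dg Lie algebras, together with Proposition~\ref{prop:linking}.

For (3), Lemma~\ref{lem:harrison} shows that $\vartheta_r$ can be nonzero only for $r=(k-1)m$. In that weight it equals the component $\alpha^{k,0}$ of a gauge equivalent element, since there are no coboundaries for $j=0$. Gauge transformations act on $\alpha^{\bullet,0}$ by $L_\infty$-isomorphisms with linear term the identity. These preserve the first nonzero bracket of a minimal $L_\infty$-algebra, and the claims follow.
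\end{proof}

\subsection{Sharpness}
The following examples show that every part of Theorem~\ref{thm:main} is needed.

\begin{proposition}\label{prop:sharp}
\leavevmode
\begin{enumerate}
\item Suppose that $e=0$. Let $k\geqslant1$, $j\geqslant0$ and $0\neq[\omega]\in H^p(M;\ori^{\otimes(k-1)})$, with $r=p+(k-1)m+j\geqslant2$. There is a locally constant algebra on $M$, with constant finite-dimensional cohomology, whose first nonzero obstruction is $\vartheta_r=[\omega]\otimes[f]$ for some $[f]\in\Har^{k,j}_{r-1}$.
\item There is a non-formal algebra on $\R^m$ whose underlying $C_\infty$-algebra is formal and whose underlying $L_\infty$-algebra is abelian.
\item Let $\Hc=\kk1\oplus\kk v_1\oplus\kk v_2\oplus\ori\,y$, where $|v_i|=0$, $|y|=1-m$, and all products among $v_1,v_2,y$ vanish. Consider the bracket with $\{v_1,v_2\}=y$ that vanishes on all other unordered pairs of basis vectors. It is the Browder bracket of a locally constant algebra on $M$ if and only if the rational Euler class of $M$ vanishes.
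\end{enumerate}
\end{proposition}

\begin{proof}
(1) Put $n=k+j$. Let $H$ have basis $1,v_1,\ldots,v_n,y$, with $|v_i|=0$, $|y|=1-r$, and zero products among the $v_i$ and $y$. Choose a nonzero linear form $\varphi$ on $P_m^{\ash}(n)_k$. Define $f\in C^{k,j}_{r-1}$ by
\[
f(\kappa;v_1,\ldots,v_n)=\varphi(\kappa)\,y ,
\]
extended by equivariance and by zero on all other tuples of basis vectors.

By Lemma~\ref{lem:harrison}, $\partial_\mu f$ vanishes when an input is $1$. On the other tuples, each term contains a product of two elements of the square-zero ideal. Thus $\partial_\mu f=0$. Also $[f,f]=0$, since $f$ vanishes when an input is $y$. So $\omega f$ is a Maurer--Cartan element of $\p_M$, of level $r-1$.

For any cochain $\chi$, the value of $\partial_\mu\chi$ on $(v_1,\ldots,v_n)$ is a sum of products $v_i\cdot\chi(\ldots)$, and these have no $y$-component. Taking the $y$-coefficient at some $\kappa$ with $\varphi(\kappa)=1$ therefore gives a chain map to $\Omega^\bullet(M;\ori^{\otimes(k-1)})$ that sends $\omega f$ to $\omega$. Hence $[\omega f]\neq0$, and Theorem~\ref{thm:main} provides the algebra.

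(2) Take $M=\R^m$, $p=0$, $k\geqslant2$ and $j\geqslant1$ in (1). Then $\alpha^{1,\bullet}=0$ and $\alpha^{\bullet,0}=0$.

(3) The bracket is a flat section $f$ of $C^{2,0}_{m-1}(\Hc)\otimes\ori$. If $e=0$, it is a Maurer--Cartan element as in (1). Conversely, let $m$ be even and let $\alpha$ be a Maurer--Cartan element with bracket $f$. Since $\Hc$ lies in degrees $0$ and $1-m$, the levels below $m-1$ vanish, and $\alpha_{m-1}$ is closed. The component of this equation in $\Omega^m(M;C^{1,1}_{m-1})$ has the form
\[
e\,\delta f+d\alpha'+\partial_\mu\alpha''=0 .
\]
Take the $y$-coefficient of its value on $(v_1,v_2)$. The first term gives $\pm e$ and the last gives zero, so $e$ is exact.
\end{proof}

\section{Factorization envelopes}

\noindent We now take $\kk=\R$ or $\mathbb C$. For an uncurved $L_\infty$-algebra $\g$, the envelope $\U_\g$ assigns to a disk $D$ the Chevalley--Eilenberg chains of $\g\otimes\Omega^\bullet_c(D)$, where the forms are smooth and compactly supported \cite[Section~3.6]{CG17}. We compute its Maurer--Cartan element on $\R^m$, and show that it retains all of $\g$.

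\medskip

\noindent An $L_\infty$-quasi-isomorphism extends multilinearly over $\Omega_c^\bullet(D)$. It induces a quasi-isomorphism of envelopes, because forms with disjoint supports multiply to zero. We may therefore replace $\g$ by a dg Lie algebra, or by its minimal model $(\h,\ell_2,\ell_3,\ldots)$. We call $\g$ \emph{homotopy abelian} if all the $\ell_k$ vanish.

\subsection{The Poisson model}
Put $W=\h[1-m]$ and $H=\Sym(W)$. Let $\pi_k\in C^{k,0}$ be the multiderivation extending $\ell_k$. It has weight $(k-1)m$. The sum $\pi=\sum_k\pi_k$ is a Maurer--Cartan element of $\p$, because $\partial_\mu\pi=0$ and the components of $[\pi,\pi]$ are multiderivations that vanish on generators. The following description is expected, see the introduction of \cite{Knu18}; we include a proof.

\begin{proposition}\label{prop:model}
On $\R^m$, for a suitable marking, $\U_\g$ corresponds to $\pi$.
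\end{proposition}

\begin{proof}
Let $\g$ be a dg Lie algebra. We first show that the unital Poisson algebra associated with $\U_\g$ is $\Sym(\g[1-m])$, with the bracket induced by that of $\g$.

Let $\mathsf R$ be the derived $\infty$-category of right modules over the operad $\Lie$, with its usual tensor product. The operad $\Lie$ is itself a Lie algebra in $\mathsf R$, and it has an envelope $\mathcal B$, which is a locally constant prefactorization algebra in $\mathsf R$. The derived functor $-\circ_{\Lie}\g\colon\mathsf R\to\Ch$ is $\kk$-linear, symmetric monoidal and preserves colimits. It sends $\mathcal B$ to $\U_\g$, since each $\mathcal B(D)$ is filtered by symmetric degree with free quotients. By (L1) and formality we regard $\mathcal B$ as a unital Poisson algebra in $\mathsf R$, compatibly with this functor.

We apply \cite[Section~4.2 and Theorem~4.9]{ET26} to free Lie algebras, together with Proposition~\ref{prop:linking}. This shows that $H^\bullet(\mathcal B)=\Sym(\Lie[1-m])$ with its usual product, and that the bracket of generators is the Lie bracket up to sign. Rescaling the generators by this sign, we may assume that it is $+1$.

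Let $\overline{\mathcal B}$ be the fiber of the augmentation of $\mathcal B$. The Lie algebra $\overline{\mathcal B}[m-1]$ has cohomology $\Sym^n(\Lie[1-m])[m-1]$ in degree $(n-1)(m-1)$, for $n\geqslant1$. Since $m\geqslant2$, its truncation $\tau_{\leqslant0}$ is the module $\Lie$ in degree zero. Truncation is lax symmetric monoidal, and a Lie structure on an object concentrated in degree zero is determined by its bracket. We obtain a morphism of Lie algebras $\Lie\to\mathcal B[m-1]$ that induces the inclusion of the generators.

The unital Poisson operad is free as a right module over the shifted Lie operad. Hence this morphism extends to a morphism of Poisson algebras $\Sym(\Lie[1-m])\to\mathcal B$, which is an isomorphism on cohomology. Applying $-\circ_\Lie\g$ proves the claim.

Finally, extending brackets as multiderivations defines a functor from $L_\infty$-algebras and strict morphisms to homotopy Poisson algebras, and it preserves quasi-isomorphisms. The algebras $\g$ and $\h$ are joined by a zigzag of strict quasi-isomorphisms of $L_\infty$-algebras. So $(H,\mu+\pi)$ is a minimal model of $\Sym(\g[1-m])$.
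\end{proof}

\subsection{Formality and Massey products}
Two minimal $L_\infty$-algebras \emph{agree through arity $k$} if there are maps $f_1,\ldots,f_k$ between them, with $f_1$ invertible, that satisfy the equations of an $L_\infty$-morphism with at most $k$ inputs. Equivalently, after replacing one of them by an isomorphic algebra, they have the same brackets $\ell_2,\ldots,\ell_k$.

\begin{theorem}\label{thm:envelope}
Let $m\geqslant2$, and let $\g,\g'$ be $L_\infty$-algebras with minimal models $\h,\h'$.
\begin{enumerate}
\item The envelope $\U_\g$ on $M$ is formal if and only if $\g$ is homotopy abelian. If $\ell_k$ is the first nonzero bracket of $\h$, the first nonzero obstruction on $\R^m$ is $\vartheta_{(k-1)m}=\pi_k$.
\item Let $k\geqslant2$ and $(k-1)m\leqslant r<km$. The envelopes $\U_\g$ and $\U_{\g'}$ on $\R^m$ agree through weight $r$ if and only if $\h$ and $\h'$ agree through arity $k$. They are quasi-isomorphic if and only if $\g$ and $\g'$ are.
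\end{enumerate}
\end{theorem}

\begin{proof}
(1) On $\R^m$, the statement follows from Proposition~\ref{prop:model} and Corollary~\ref{cor:euclid}(3). If $\U_\g$ is formal on $M$, so is its restriction to a disk, and $\g$ is homotopy abelian. Conversely, suppose that $\h$ has zero brackets. The projections $\Omega_c^\bullet(D)\to H^m_c(D)[-m]$ commute with extension by zero. They induce a quasi-isomorphism from $\U_\h$ to a prefactorization algebra with zero differential.

(2) If $\h$ and $\h'$ have the same brackets through arity $k$, then $\pi$ and $\pi'$ coincide in weights below $km$. So the envelopes agree through weight $r$, by Theorem~\ref{thm:main}.

Conversely, suppose that they agree through weight $r$. By Theorem~\ref{thm:main}, there is an algebra isomorphism $\phi\colon\Sym(W)\to\Sym(W')$ such that $\phi_*\pi$ is gauge equivalent to an element that coincides with $\pi'$ in weights at most $r$. Restrict to the components $j=0$. This gives maps from $(\Sym(W),\pi)$ to $(\Sym(W'),\pi')$, with linear term $\phi$, that satisfy the $L_\infty$-morphism equations with at most $k$ inputs.

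The inclusion $W\to\Sym(W)$ is a strict $L_\infty$-morphism, and so is the projection $\Sym(W')\to W'$. Indeed, $\pi'_i$ kills constants, and it sends inputs of positive symmetric degrees $n_1,\ldots,n_i$ to symmetric degree $1+\sum_a(n_a-1)$. The composite
\[
W\longrightarrow\Sym(W)\rightsquigarrow\Sym(W')\longrightarrow W'
\]
therefore satisfies the equations with at most $k$ inputs.

It remains to check that its linear term is invertible. Let $\epsilon'$ be the augmentation of $\Sym(W')$, with kernel $I'$, and put $I=\phi^{-1}(I')$. The map $w\mapsto w-\epsilon'\phi(w)$ induces an isomorphism $W\cong I/I^2$. The linear term is its composite with the isomorphism $I/I^2\cong I'/I'^2=W'$ induced by $\phi$.

The same argument without truncation proves the last assertion.
\end{proof}

\noindent For non-abelian $\g$, the envelope of $\g\otimes\Omega^\bullet(N)$ already has $\vartheta_m\neq0$, so $\vartheta_{2m}$ is not defined. We therefore make the conjecture of \cite[Remark~4.13]{ET26} precise by comparing this envelope with the one built from the cohomology ring of $N$, where the Massey products have been discarded.

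\begin{corollary}\label{cor:heisenberg}
Let $N$ be the Heisenberg nilmanifold. Let $\g$ be a Lie algebra containing elements $X,Y$ with $[X,[X,Y]]\neq0$, such as $\mathfrak{sl}_2$. For every $m\geqslant2$, the envelopes of $\g\otimes\Omega^\bullet(N)$ and $\g\otimes H^\bullet(N)$ on $\R^m$ agree through weight $2m-1$, but not through weight $2m$.
\end{corollary}

\begin{proof}
The algebra $\Omega^\bullet(N)$ has the model $\Lambda(x,y,z)$, with generators of degree one and $dz=xy$. Its cohomology has bases $x,y$ in degree one and $xz,yz$ in degree two. The minimal model $\h$ of $\g\otimes\Omega^\bullet(N)$ has the same binary bracket as $\h'=\g\otimes H^\bullet(N)$. By Theorem~\ref{thm:envelope}, the envelopes agree through weight $2m-1$, and it remains to show that $\h$ and $\h'$ do not agree through arity three.

Put $u=X\otimes x+Y\otimes y$. At the cochain level, $[u,u]=2\,d([X,Y]\otimes z)$. By the transfer formula, $\ell_3(u,u,u)$ is a nonzero multiple of the class of
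\[
\bigl[u,[X,Y]\otimes z\bigr]=[X,[X,Y]]\otimes xz+[Y,[X,Y]]\otimes yz ,
\]
which is nonzero.

Suppose that $f_1,f_2,f_3$ satisfy the morphism equations from $\h$ to $\h'$ with at most three inputs. Since $\ell'_3=0$, the element $f_1\ell_3(u,u,u)$ is a linear combination of $f_2(\ell_2(u,u),u)$ and $\ell'_2(f_1u,f_2(u,u))$. Both vanish, because $u$, $f_1u$ and $f_2(u,u)$ have degree one and $H^1(N)\cdot H^1(N)=0$. So $f_1$ is not invertible.
\end{proof}

\end{document}
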